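\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\hto}{\nrightarrow}
\newcommand{\id}{\mathrm{id}}
\newcommand{\K}{\mathcal K}
\newcommand{\V}{\mathcal V}
\newcommand{\VRel}{\V\text{-}\mathsf{Rel}}
\newcommand{\VProf}{\V\text{-}\mathsf{Prof}}
\newcommand{\fx}{\mathfrak x}
\newcommand{\fy}{\mathfrak y}
\newcommand{\fz}{\mathfrak z}

\title{A short proof of the categorical maximum theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koudenburg generalised Berge's maximum theorem to four theorems on the continuity of Kan extensions in thin equipments. We derive all four, with their supplements on open and closed morphisms, from two chains of three inequalities each.

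We also show that the applications to approach spaces and probabilistic approach spaces do not need the extreme value theorem, on which they were based. A direct argument of one paragraph gives them, for every left-continuous t-norm. The generalised extreme value theorem itself is proved in a few lines, with one of its four hypotheses removed.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Berge's maximum theorem \cite{Berge} is about optimisation problems that depend on a parameter. Given topological spaces $A$ and $B$, a relation $J\subseteq A\times B$ and a continuous function $d\colon A\to[-\infty,\infty]$, write $J^\circ y$ for the set of points related to $y\in B$, and put
\[
  l(y)=\sup_{x\in J^\circ y}d(x).
\]
The theorem asserts that $l$ is continuous if $y\mapsto J^\circ y$ is lower and upper hemi-continuous, with non-empty compact values.

Koudenburg \cite{K} reads $l$ as a Kan extension in a `thin equipment'. Following monoidal topology \cite{HST}, he replaces spaces by `$T$-graphs' and continuous maps by `$T$-morphisms'. His categorical maximum theorem consists of Theorems 7.1, 7.6, 7.8 and 7.9 of \cite{K}. These give conditions under which a right or left Kan extension is a $T$-morphism; the main condition is either that the target is `$T$-cocomplete' or that the extension satisfies a `Beck--Chevalley condition'. Each theorem is proved by factorising its own pasting diagram through a universal cell. In the Beck--Chevalley cases the factorisation comes from a characterisation of absolute Kan extensions (Theorem 2.6 there), combined in the left case with a result on their images under functors (Proposition 2.10). Two further computations give supplements on open and closed morphisms. Related lifting theorems for algebraic structures are found in \cite{K15} and \cite{Weber}; we know of no other proof of the four theorems.

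The idea of our proof is to calculate with the composite $J\odot e_*$, rather than with the right Kan extension $r$ of $e$ along $J$. In the notation recalled below, the hypotheses give at once
\[
  \alpha\odot J\odot e_*\;\le\;TJ\odot\beta\odot e_*\;\le\;TJ\odot(Te)_*\odot\nu\;\le\;(Tr)_*\odot\nu .
\]
The Beck--Chevalley condition is the equation $J\odot e_*=r_*$, and substituting it turns this line into the statement that $r$ is a $T$-morphism. If instead the target is cocomplete, the line is the premise in the definition of $r$, whose conclusion is the same statement. Read backwards, the line is the supplement. One more chain does the same for left Kan extensions. Thus two calculations replace six, and neither of the two auxiliary results is needed.

The individual steps of these chains come from \cite{K}. The supplements are proved there by the reversed chains, and Remark 6.10 there notes that open morphisms compose and include the companions. In the cocomplete cases our argument is Koudenburg's, written as an inequality. What is new is that the Beck--Chevalley cases need no universal property, and that one chain serves three assertions.

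A larger saving occurs in the applications. To apply Theorem 7.9 of \cite{K} to approach spaces and their probabilistic variant, Examples 7.12 and 7.13 there need three further inputs:
\begin{enumerate}[label=-]
\item a generalised extreme value theorem (Theorem 8.2), to obtain the Beck--Chevalley condition;
\item an estimate for distance distribution functions (Proposition 8.4), which is proved for two t-norms and fails for the minimum;
\item the preservation of a composite by the ultrafilter monad, which is left open in the probabilistic case.
\end{enumerate}
We obtain continuity without any of them, by choosing approximate maximisers. We also show that the last hypothesis of Theorem 8.2, which the estimate serves to verify, follows from the other hypotheses.

As in \cite{K}, the function being optimised does not depend on the parameter, and we say nothing about the set of maximisers. No result of \cite{K} is used in our proofs. References to it follow the numbering of the arXiv version.

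\section*{Outline}

Sections \ref{equipments} and \ref{kan} recall the definitions, together with one standard lemma. The categorical maximum theorem is proved in Section \ref{maximum}. The last two sections are independent of that proof. Section \ref{optimised} treats quantale-valued spaces directly, and Section \ref{extreme} treats the extreme value theorem.

\section{Thin equipments}\label{equipments}

A cell in a thin equipment is determined by its boundary, so we record only whether it exists. With this convention Definition 1.1 of \cite{K} reads as follows.

\begin{definition}
A \emph{thin equipment} $\K$ consists of two categories with the same objects, and a relation between their morphisms. The first category has \emph{vertical morphisms} $f\colon A\to C$, with composition $\circ$ and identities $\id$. The second has \emph{horizontal morphisms} $J\colon A\hto B$, with composition $\odot$, written in diagrammatic order, and identities $1_A$. The relation is written $J\le_{f,g}K$, where $J\colon A\hto B$, $f\colon A\to C$, $g\colon B\to D$ and $K\colon C\hto D$, and its instances are called \emph{cells}. We shorten $\le_{\id,\id}$ to $\le$. The axioms are:
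\begin{enumerate}[label=-]
\item $J\le J$ and $1_A\le_{f,f}1_C$, while $J\le K\le J$ implies $J=K$;
\item $J\le_{f,g}K\le_{h,k}L$ implies $J\le_{h\circ f,\,k\circ g}L$;
\item $J\le_{f,g}K$ and $H\le_{g,h}L$ imply $J\odot H\le_{f,h}K\odot L$;
\item every $f\colon A\to C$ has a \emph{companion} $f_*\colon A\hto C$ and a \emph{conjoint} $f^*\colon C\hto A$, satisfying
\[
  1_A\le_{\id,f}f_*\le_{f,\id}1_C
  \qquad\text{and}\qquad
  1_A\le_{f,\id}f^*\le_{\id,f}1_C .
\]
\end{enumerate}
A \emph{lax functor} $T$ on $\K$ is an endofunctor of the vertical category together with horizontal morphisms $TJ\colon TA\hto TB$, one for each $J\colon A\hto B$. It is required that $J\le_{f,g}K$ implies $TJ\le_{Tf,Tg}TK$, that $1_{TA}\le T1_A$ and that $TJ\odot TH\le T(J\odot H)$. It is \emph{normal} if $T1_A=1_{TA}$ for all $A$.
\end{definition}

In particular $\le$ is a partial order that is preserved by $\odot$, and $\id_*=1=\id^*$. The following facts are standard; see \cite{GP} and \cite{Shulman}.

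\begin{lemma}\label{basic}
In a thin equipment the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $J\le_{f,g}K\iff J\odot g_*\le f_*\odot K\iff f^*\odot J\le K\odot g^*$.
\item $(g\circ f)_*=f_*\odot g_*$.
\item If $T$ is a normal lax functor then $T(f_*)=(Tf)_*$ and $T(f^*)=(Tf)^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Composing $1\le_{\id,f}f_*$, $J\le_{f,g}K$ and $g_*\le_{g,\id}1$ horizontally gives $J\odot g_*\le f_*\odot K$. Conversely this inequality gives $J\le_{\id,g}J\odot g_*\le f_*\odot K\le_{f,\id}K$. The argument for conjoints is the mirror image, which proves (a). By (a), each of $f_*$ and $f^*$ is the only morphism with its two defining cells. Now $f_*\odot g_*$ has the cells that define $(g\circ f)_*$, while $T(f_*)$ and $T(f^*)$ have those that define $(Tf)_*$ and $(Tf)^*$.
\end{proof}

\section{Kan extensions and $T$-graphs}\label{kan}

The two definitions of this section are taken from Sections 2, 3, 5 and 6 of \cite{K}.

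\begin{definition}
Let $J\colon A\hto B$ be a horizontal morphism.
\begin{enumerate}[label=-]
\item A morphism $r\colon A\to M$ is the \emph{right Kan extension} of $e\colon B\to M$ along $J$ if $J\le_{r,e}1_M$ and if, for all $H$ and $f$, $H\odot J\le_{f,e}1_M$ implies $H\le_{f,r}1_M$. It satisfies the \emph{Beck--Chevalley condition} if $J\odot e_*=r_*$.
\item A morphism $l\colon B\to M$ is the \emph{left Kan extension} of $d\colon A\to M$ along $J$ if $J\le_{d,l}1_M$ and if, for all $H$ and $g$, $J\odot H\le_{d,g}1_M$ implies $H\le_{l,g}1_M$. It satisfies the \emph{Beck--Chevalley condition} if $d^*\odot J=l^*$.
\end{enumerate}
\end{definition}

By Lemma \ref{basic}(a) the two implications can be written as
\begin{align}
  H\odot J\odot e_*\le f_*&\quad\Longrightarrow\quad H\odot r_*\le f_*,\label{ran}\\
  J\odot H\odot g_*\le d_*&\quad\Longrightarrow\quad H\odot g_*\le l_*.\label{lan}
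\end{align}

\begin{definition}
Let $T$ be a lax functor on $\K$.
\begin{enumerate}[label=-]
\item A \emph{$T$-graph} is an object $A$ with a horizontal morphism $\alpha\colon TA\hto A$. It is \emph{$T$-cocomplete} if $\alpha=a_*$ for some $a\colon TA\to A$.
\item A horizontal morphism $J\colon(A,\alpha)\hto(B,\beta)$ is \emph{$T$-open} if $\alpha\odot J\le TJ\odot\beta$, and \emph{$T$-closed} if the reverse inequality holds.
\item A vertical morphism $f\colon(A,\alpha)\to(C,\gamma)$ is a \emph{$T$-morphism} if $\alpha\le_{Tf,f}\gamma$. By Lemma \ref{basic}(a) this is equivalent to each of
\begin{equation}\label{morphism}
  \alpha\odot f_*\le(Tf)_*\odot\gamma,
  \qquad\qquad
  (Tf)^*\odot\alpha\le\gamma\odot f^*.
\end{equation}
A $T$-morphism is \emph{$T$-closed} if the reverse of the first inequality holds, and \emph{$T$-open} if the reverse of the second holds.
\end{enumerate}
\end{definition}

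In \cite{K} the functor $T$ is part of a monad and $T$-graphs satisfy a unit axiom. We omit both requirements, since they play no role.

\section{Generalisations of the maximum theorem}\label{maximum}

Throughout this section $T$ is a normal lax functor on a thin equipment, and $(A,\alpha)$, $(B,\beta)$ and $(M,\nu)$ are $T$-graphs. The first theorem comprises Theorems 7.1 and 7.6 of \cite{K}, and the second Theorems 7.8 and 7.9.

\begin{theorem}[Koudenburg]\label{right}
Let $J\colon A\hto B$ be $T$-open and let $e\colon B\to M$ be a $T$-morphism. Suppose that the right Kan extension $r\colon A\to M$ of $e$ along $J$ exists.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $M$ is $T$-cocomplete then $r$ is a $T$-morphism.
\item If $r$ satisfies the Beck--Chevalley condition then $r$ is a $T$-morphism.
\item If, in case \textup{(b)}, $J$ and $e$ are $T$-closed and $TJ\odot(Te)_*=T(J\odot e_*)$, then $r$ is $T$-closed.
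\end{enumerate}
\end{theorem}

\begin{proof}
We have
\begin{equation}\tag{R}
  \alpha\odot J\odot e_*\;\le\;TJ\odot\beta\odot e_*\;\le\;TJ\odot(Te)_*\odot\nu\;\le\;(Tr)_*\odot\nu ,
\end{equation}
because $J$ is $T$-open, $e$ is a $T$-morphism, and $T$ sends $J\le_{r,e}1_M$ to $TJ\le_{Tr,Te}1_{TM}$. For (a) and (b) we must replace the first term by $\alpha\odot r_*$.

(a) If $\nu=m_*$ then the last term is the companion $(m\circ Tr)_*$, so \eqref{ran} allows the replacement.

(b) Here $J\odot e_*=r_*$.

(c) The first two steps of (R) reverse because $J$ and $e$ are $T$-closed. The third is an equality, as $TJ\odot(Te)_*=T(r_*)=(Tr)_*$.
\end{proof}

\begin{theorem}[Koudenburg]\label{left}
Let $J\colon A\hto B$ be $T$-closed and let $d\colon A\to M$ be a $T$-morphism. Suppose that the left Kan extension $l\colon B\to M$ of $d$ along $J$ exists.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\nu=m_*$ and $m\circ Tl$ is the left Kan extension of $m\circ Td$ along $TJ$, then $l$ is a $T$-morphism.
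\item If $l$ satisfies the Beck--Chevalley condition and $(Td)^*\odot TJ=T(d^*\odot J)$, then $l$ is a $T$-morphism.
\item If, in case \textup{(b)}, $J$ and $d$ are $T$-open, then $l$ is $T$-open.
\end{enumerate}
\end{theorem}

\begin{proof}
We have
\begin{equation}\tag{L}
  (Td)^*\odot TJ\odot\beta\;\le\;(Td)^*\odot\alpha\odot J\;\le\;\nu\odot d^*\odot J\;\le\;\nu\odot l^*,
\end{equation}
because $J$ is $T$-closed, $d$ is a $T$-morphism, and $J\le_{d,l}1_M$.

(a) By Lemma \ref{basic}, (L) gives $TJ\odot\beta\odot l_*\le(Td)_*\odot\nu=(m\circ Td)_*$. Applying \eqref{lan} to the Kan extension $m\circ Tl$ yields $\beta\odot l_*\le(m\circ Tl)_*=(Tl)_*\odot\nu$.

(b) Here $(Td)^*\odot TJ=T(l^*)=(Tl)^*$, so (L) is the second form of \eqref{morphism} for $l$.

(c) The first two steps of (L) reverse because $J$ and $d$ are $T$-open. The third is an equality, as $d^*\odot J=l^*$.
\end{proof}

\section{Optimised functions without extreme values}\label{optimised}

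Let $\V=(\V,\otimes,k)$ be a \emph{quantale}: a complete lattice with a monoid structure, not necessarily commutative, that preserves suprema in each variable. We define $\multimap$ by $w\le u\multimap v\iff u\otimes w\le v$. Write $u\ll v$ if every $S\subseteq\V$ with $v\le\sup S$ has an element $s\ge u$. The quantale is \emph{completely distributive} if $v=\sup\{u\mid u\ll v\}$ for all $v$.

The thin equipment $\VRel$ has functions between sets as vertical morphisms, and maps $J\colon A\times B\to\V$ as horizontal morphisms $A\hto B$. These compose by
\[
  (J\odot H)(x,z)=\sup_y J(x,y)\otimes H(y,z),
\]
and $1_A$ is $k$ on the diagonal and $\bot$ elsewhere. A cell $J\le_{f,g}K$ means that $J(x,y)\le K(fx,gy)$ for all $x$ and $y$. We call $J$ \emph{discrete} if it takes only the values $\bot$ and $k$, and then put $J^\circ y=\{x\mid J(x,y)=k\}$. For $d\colon A\to\V$ we write $\{d\ge v\}$ for $\{x\in A\mid dx\ge v\}$.

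\begin{definition}
Let $T$ be a lax functor on $\VRel$ and $(A,\alpha)$ a $T$-graph. We say that $\fx\in TA$ is \emph{supported} on $S\subseteq A$ if it lies in the image of the map $TS\to TA$ induced by the inclusion. A function $d\colon A\to\V$ is \emph{upper semi-continuous} if, for all $v\in\V$ and $x\in A$,
\begin{equation}\label{usc}
  v\otimes\alpha(\fx,x)\le dx\qquad\text{whenever $\fx$ is supported on $\{d\ge v\}$.}
\end{equation}
\end{definition}

\begin{example}\label{ultrafilter}
If $\V$ is completely distributive then the ultrafilter functor $U$ extends to a lax functor on $\VRel$ (Section 8 of \cite{CT}), by
\[
  (UJ)(\fx,\fy)=\inf_{S\in\fx,\;R\in\fy}\ \sup_{s\in S,\;t\in R}J(s,t).
\]
An ultrafilter $\fx$ is supported on $S$ precisely if $S\in\fx$. In Example 5.7 of \cite{K} the set $\V$ is given the $U$-graph structure
\[
  \nu(\mathfrak v,w)=\bigl(\sup_{S\in\mathfrak v}\inf S\bigr)\multimap w .
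\]
A function $d\colon A\to\V$ is a $U$-morphism for this structure precisely if $(\inf S)\otimes\alpha(\fx,x)\le dx$ whenever $d^{-1}S\in\fx$. Since $S$ is contained in the principal upset of $\inf S$, it suffices to test this on principal upsets, where it becomes \eqref{usc}. So upper semi-continuity is exactly continuity into $\V$ in the sense of \cite{K}.
\end{example}

\begin{theorem}\label{direct}
Let $\V$ be a completely distributive quantale and $T$ a lax functor on $\VRel$. If $J\colon(A,\alpha)\hto(B,\beta)$ is discrete and $T$-closed, and $d\colon A\to\V$ is upper semi-continuous, then so is the function $l\colon B\to\V$ given by $ly=\sup d(J^\circ y)$.
\end{theorem}

\begin{proof}
Let $i\colon Y\to B$ be the inclusion of $Y=\{l\ge v\}$, let $\fy=(Ti)(\fz)$ be supported on $Y$, and let $u\ll v$. For each $t\in Y$ we have $v\le\sup d(J^\circ t)$, so we can choose $\sigma t\in J^\circ t$ with $u\le d(\sigma t)$. This defines $\sigma\colon Y\to A$, and $\fx=(T\sigma)(\fz)$ is supported on $\{d\ge u\}$. Applying $T$ to the cell $1_Y\le_{\sigma,i}J$ and using $1_{TY}\le T1_Y$ gives $k\le(TJ)(\fx,\fy)$. As $J$ is $T$-closed, it follows that $\beta(\fy,y)\le(\alpha\odot J)(\fx,y)$ for all $y\in B$. Hence
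\[
  u\otimes\beta(\fy,y)\;\le\;\sup_{x\in J^\circ y}u\otimes\alpha(\fx,x)\;\le\;\sup_{x\in J^\circ y}dx\;=\;ly .
\]
Taking the supremum over $u\ll v$ gives $v\otimes\beta(\fy,y)\le ly$.
\end{proof}

\begin{example}
Take $T=U$ and $\V=([0,\infty],\ge,+)$, so that approach spaces are $U$-graphs \cite{CH03}. By Example \ref{ultrafilter} the theorem gives the continuity of $y\mapsto\inf d(J^\circ y)$, the infimum being taken in the usual order. This is the continuity assertion of Example 7.12 of \cite{K}, without the assumption that the sets $J^\circ y$ are non-empty.

Next let $\V$ be the quantale of distance distribution functions, with the convolution product induced by any left-continuous t-norm. It is completely distributive (Section 2.1 of \cite{HR}), and probabilistic approach spaces are $U$-graphs \cite{LT}. The theorem therefore gives the continuity sought in Example 7.13 of \cite{K}. It does so for every such t-norm, including the minimum, and with no hypothesis on the preservation of composites by $U$.
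\end{example}

\begin{example}
The powerset functor $P$ extends to $\VRel$ by
\[
  (PJ)(S,R)=\inf_{t\in R}\sup_{s\in S}J(s,t);
\]
see Section 6.3 of \cite{CH04}. Taking $T=P$ gives the theorem for $\V$-valued closure spaces, where \eqref{usc} reads $(\inf d(S))\otimes\alpha(S,x)\le dx$.

For instance, let $\V=[-\infty,\infty]$ with $\otimes=\min$, and regard a topological space as a $P$-graph through its closure operation. Then \eqref{usc} is ordinary upper semi-continuity, and a relation is $P$-closed precisely if it sends closed sets to closed sets. In this case the proof reduces to the familiar observation that, for $v>-\infty$, the set $\{l\ge v\}$ is the intersection of the $J$-images of the sets $\{d\ge u\}$ with $u<v$. Theorem \ref{direct} is modelled on that observation.
\end{example}

\section{Generalisations of the extreme value theorem}\label{extreme}

The extreme value theorem is no longer needed for continuity, but it is of interest in itself. We consider Theorem 8.2 of \cite{K}. The version for closure spaces, Theorem 8.1 there, already has a proof of a few lines, to which we have nothing to add.

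A \emph{$\V$-category} is a set $A$ with a morphism $\bar A\colon A\hto A$ in $\VRel$ such that $1_A\le\bar A$ and $\bar A\odot\bar A\le\bar A$. A \emph{$\V$-functor} $f\colon A\to C$ satisfies $\bar A\le_{f,f}\bar C$, and a \emph{$\V$-profunctor} $J\colon A\hto B$ satisfies $\bar A\odot J\odot\bar B\le J$. These form a thin equipment $\VProf$, with composition and cells as in $\VRel$, horizontal identities $\bar A$, and conjoints $f^*(z,x)=\bar C(z,fx)$. We regard $\V$ as a $\V$-category by means of $\multimap$.

The left Kan extension of a $\V$-functor $d\colon A\to\V$ along a $\V$-profunctor $J\colon A\hto B$ is
\[
  ly=\sup_{x\in A}dx\otimes J(x,y).
\]
Indeed $l$ is a $\V$-functor because $J\odot\bar B\le J$, and clearly $J\le_{d,l}1_\V$. Moreover $J\odot H\le_{d,g}1_\V$ and $H\le_{l,g}1_\V$ both say that $dx\otimes J(x,y)\otimes H(y,z)\le gz$ for all $x$, $y$ and $z$. If $J$ is discrete then $ly=\sup d(J^\circ y)$, as in the previous section.

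Given a $U$-graph structure $\alpha$ on $A$, Definition 6.4 of \cite{K} calls $J$ \emph{$U$-compact} if, for all $\fx\in UA$ and $y\in B$,
\begin{equation}\label{compact}
  \inf_{S\in\fx}\sup_{s\in S}J(s,y)\;\le\;\sup_{x\in A}\alpha(\fx,x)\otimes J(x,y).
\end{equation}
A subset of $\V$ is \emph{up-directed} if it is non-empty and contains an upper bound of any two of its elements.

\begin{theorem}\label{evt}
Let $\V$ be a completely distributive quantale, $d\colon A\to\V$ a $\V$-functor and $J\colon A\hto B$ a discrete $\V$-profunctor. Let $l$ be the left Kan extension of $d$ along $J$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The extension $l$ satisfies the Beck--Chevalley condition precisely if
\begin{equation}\label{attained}
  k\le\sup_{x\in J^\circ y}(ly\multimap dx)\qquad\text{for all $y\in B$.}
\end{equation}
\item Condition \eqref{attained} holds if $A$ is a $U$-graph, $d$ is upper semi-continuous, $J$ is $U$-compact and every $d(J^\circ y)$ is up-directed.
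\end{enumerate}
\end{theorem}

\begin{proof}
(a) The equation $d^*\odot J=l^*$ says that $\sup_{x\in J^\circ y}(v\multimap dx)=v\multimap ly$ for all $v$ and $y$. Taking $v=ly$ gives \eqref{attained}. Conversely, the inequality $\le$ always holds, and \eqref{attained} gives
\[
  v\multimap ly\;\le\;\sup_{x\in J^\circ y}(v\multimap ly)\otimes(ly\multimap dx)\;\le\;\sup_{x\in J^\circ y}(v\multimap dx).
\]

(b) Fix $y\in B$. By directedness the sets $J^\circ y\cap\{d\ge z\}$, for $z\in d(J^\circ y)$, form a proper filter base; let $\fx$ be an ultrafilter containing them. By \eqref{usc} we have $z\otimes\alpha(\fx,x)\le dx$ for all these $z$ and all $x\in A$. Taking the supremum over $z$ gives $ly\otimes\alpha(\fx,x)\le dx$, that is $\alpha(\fx,x)\le ly\multimap dx$. Since every $S\in\fx$ meets $J^\circ y$, the left-hand side of \eqref{compact} is $k$. Hence
\[
  k\;\le\;\sup_{x\in J^\circ y}\alpha(\fx,x)\;\le\;\sup_{x\in J^\circ y}(ly\multimap dx).\qedhere
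\]
\end{proof}

\begin{remark}
Theorem 8.2 of \cite{K} derives the Beck--Chevalley condition, for continuous $d$, from four hypotheses on $J$: discreteness, $U$-compactness, directedness, and a condition (d). That condition is \eqref{attained}, with the supremum indexed by $d(J^\circ y)$ instead of $J^\circ y$. So part (a) alone already implies Theorem 8.2, and part (b) shows that (d) can be deleted from it. In particular the theorem applies to distance distribution functions for every left-continuous t-norm, without the estimate of Proposition 8.4 there. The directed set of Example 8.5 there violates (d), and therefore cannot arise as $d(J^\circ y)$ under the other hypotheses.

Part (a) is the discrete case of Proposition 2.9 of \cite{K}, with the same proof, and the ultrafilter in part (b) is the one that Koudenburg uses. The difference is that we apply continuity at each level $z$ and take the supremum afterwards.
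\end{remark}

\end{document}
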